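\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Lemma}[Theorem]{Lemma}
\newenvironment{Proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\Gamma}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\mr}{\mathrm{mr}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\PSL}{\mathrm{PSL}_2(\C)}
\newcommand{\ucw}{u_{\mathrm{cw}}}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Crossing changes on composite knots: a sharp bridge number bound and Scharlemann's theorem for spun 2-knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
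\maketitle

\begin{abstract}
We prove that one crossing change on a connected sum of $n$ non-trivial knots leaves a knot of meridional rank, and hence bridge number, at least $n$. The bound is sharp, and the case $n=2$ is Scharlemann's theorem that knots of unknotting number one are prime. The proof works at the level of knot groups. As an application, we show that a connected sum of two spins, or even twist spins, of non-trivial knots has Casson-Whitney number at least two. This was known when neither knot has determinant one.
\end{abstract}

\noindent{\bf 2020 Mathematics Subject Classification:} {\it 57K10 (primary); 57K45, 57K30, 20E06 (secondary)}

\section*{Introduction}

Scharlemann proved that a composite knot cannot be unknotted by one crossing change \cite{Sch}; other proofs are in \cite{ST,Zh}. These arguments use surfaces in 3-manifolds, and do not extend to knotted 2-spheres in $S^4$. The purpose of this article is to prove a stronger, group-theoretic statement, which does extend.

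For 2-knots, the role of a crossing change is played by a finger move followed by a Whitney move. The resulting unknotting number is the Casson-Whitney number $\ucw$ of Joseph, Klug, Ruppik and Schwartz \cite{JKRS}. These authors observed that a finger move imposes a relation which is a square, once the meridians are made into involutions. Using dihedral quotients and a theorem of Fine, Howie and Rosenberger \cite{FHR}, they showed that $\ucw(S_1\# S_2)\geq 2$ if neither $S_1$ nor $S_2$ has determinant one. Applied to spun knots, this gives a four-dimensional strengthening of Scharlemann's theorem, except when a summand has determinant one and so has no dihedral quotient. We settle this remaining case.

The first main result (Theorem \ref{main}) gives more than non-triviality. Let $G$ be the group of a connected sum of $n\geq 2$ non-trivial knots, let $x,y$ be any two meridians, and let $q\geq 2$. We prove that
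$$G/\nc{x^2,(xy)^q}$$
cannot be generated by fewer than $n$ meridians. If all summands have determinant one, it cannot be generated by fewer than $2n-1$. There are three consequences.
\begin{enumerate}
\item A knot of bridge number $b$ is never one crossing change away from a knot with more than $b$ prime summands (Theorem \ref{classical}). This is sharp for each $b$, and $b=1$ is Scharlemann's theorem. The proof also covers rational tangle replacements of distance at least two, and all knots whose group maps onto that of a composite knot, preserving meridians.
\item A composite classical knot cannot be unknotted by one crossing change even among virtual or welded diagrams (Corollary \ref{welded}).
\item A connected sum of two even twist spins of non-trivial knots has Casson-Whitney number at least two (Theorem \ref{four}).
\end{enumerate}

We use representations in which the meridians act as reflections. A theorem of Kronheimer and Mrowka \cite{KM} provides one for each summand. We join these along a common line, and deform the result by a complex parameter. The inner product of the vectors defining two reflections is then a polynomial in the parameter, and we compute its leading coefficient. Two ideas here are borrowed. Solving a power relation by showing that a polynomial is non-constant is the method used for $\PSL$ in \cite{BMS,Bo,FHR}. Bounding the meridional rank by means of reflections or pseudo-reflections is the method of \cite{BBK,CH}.

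The second main result (Theorem \ref{surgery}) is an analogue for closed 3-manifolds. If a non-integral surgery on a knot in $Y$ yields a manifold with $n\geq 2$ prime summands, then $\pi_1(Y)$ has rank at least $(2n-1)/3$. For $Y=S^3$ this recovers the theorem of Gordon and Luecke that such a surgery is not a connected sum \cite{GL}. The proof combines the argument of \cite{FHR} with a theorem of Zentner \cite{Zen} and a dimension count.

All of our results concern a single move. In particular we do not answer de Souza's question \cite[Problem 1.69]{Ki}, whether a sum of $n$ non-trivial knots has unknotting number at least $n$, for any $n\geq 3$; see Remark \ref{limit}.

\tableofcontents

\section{Marked groups and their reflection representations}

\subsection{Marked groups}

\begin{Definition}[Marked group]
A marked group is a group $G$ together with an element $\mu$ which normally generates $G$, and which has non-trivial image under some homomorphism $\epsilon\colon G\to\Z/2$. The conjugates of $\mu^{\pm1}$ are called meridians. The meridional rank $\mr(G)$ is the least number of meridians which generate $G$.
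\end{Definition}

The group $G(K)$ of a knot in $S^3$, of a smooth 2-knot in $S^4$, or of a virtual or welded knot, is marked by a meridian. For a knot in $S^3$, the meridians at the maxima of a bridge presentation generate the group. Hence the bridge number satisfies $b(K)\geq\mr(G(K))$.

Given a marked group $G$, two meridians $x,y$ and an integer $q\geq 1$, put
$$\Or(G)=G/\nc{\mu^2},\qquad \Or_q(G;x,y)=G/\nc{\mu^2,(xy)^q}.$$
Both are marked groups. Since the meridians are involutions in $\Or(G)$, we have
\begin{equation}\label{commute}
\Or_2(G;x,y)=\Or\big(G/\nc{[x,y]}\big).
\end{equation}

\begin{Definition}[Sum and domination]
The sum $G_1\#\cdots\# G_n$ of marked groups is the quotient of their free product by the relations $\mu_1=\dots=\mu_n$. A marked group $G$ dominates a marked group $G'$ if there is an epimorphism $\Or(G)\to\Or(G')$ sending meridians to meridians.
\end{Definition}

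By van Kampen's theorem, the group of a connected sum of knots, or of 2-knots, is the sum of their groups. We will repeatedly use that an epimorphism sending meridians to meridians cannot increase the meridional rank.

\subsection{Reflection representations}

Let $V$ be a vector space with a symmetric bilinear form $B$, possibly degenerate. If $B(v,v)=1$, the reflection in $v$ is the isometry $t\mapsto t-2B(v,t)v$.

\begin{Definition}[Euclidean representation]\label{euclid}
A Euclidean representation of a marked group $G$ is a homomorphism $\rho\colon G\to\mathrm{O}(E)$, where $E$ is a finite dimensional real inner product space, such that $\rho(\mu)$ is the reflection in a unit vector $v$ and the orbit $\rho(G)v$ spans $E$.
\end{Definition}

The following bound is standard; compare \cite{BBK,CH}.

\begin{Lemma}\label{rank}
Let a marked group $G$ act linearly on a finite dimensional space $V$. Suppose that $\mu-1$ has rank one and that $V=\sum_{g\in G}\im(g-1)$. Then $\mr(G)\geq\dim V$.
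\end{Lemma}
\begin{Proof}
Suppose that the meridians $x_1,\dots,x_b$ generate $G$. The subspace $W=\sum_j\im(x_j-1)$ has dimension at most $b$. The identities
$$gh-1=(g-1)h+(h-1),\qquad g^{-1}-1=-(g-1)g^{-1}$$
show that the elements $g$ with $\im(g-1)\subset W$ form a subgroup. This subgroup is all of $G$, so $W=V$.
\end{Proof}

\subsection{The case of knot groups}

We use the following result \cite[Corollary 7.17]{KM}. Identify $\mathrm{SU}(2)$ with the unit quaternions.

\begin{Theorem}[Kronheimer-Mrowka]\label{km}
If $K\subset S^3$ is a non-trivial knot, there is a homomorphism $\sigma\colon G(K)\to\mathrm{SU}(2)$ with non-abelian image such that $\sigma(\mu)=\mathbf{i}$.
\end{Theorem}

\begin{Corollary}\label{exist}
The group of a non-trivial knot $K\subset S^3$ has a Euclidean representation of dimension $2$ or $3$. If $K$ has determinant one, it has one of dimension $3$.
\end{Corollary}
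\begin{Proof}
Let $G(K)$ act on the imaginary quaternions by
$$\rho(g)t=(-1)^{\epsilon(g)}\sigma(g)\,t\,\sigma(g)^{-1}.$$
Then $\rho(\mu)$ is the reflection in $\mathbf{i}$. Restrict $\rho$ to the span $E$ of the orbit of $\mathbf{i}$. This span contains $\sigma(x)$ for each meridian $x$. As $\sigma$ has non-abelian image, $\dim E\geq 2$.

If $\dim E=2$, the image of $\rho$ contains two distinct reflections of a plane. Its rotation subgroup is then a non-trivial abelian quotient of the kernel of $\Or(G(K))\to\Z/2$. This kernel is the fundamental group of the double branched cover of $K$, whose first homology group has order $\det K$. Hence $\det K\neq 1$.
\end{Proof}

\section{One relation on a sum of marked groups}

In this section we prove:

\begin{Theorem}\label{main}
Let $G_1,\dots,G_n$ be marked groups, where $n\geq 2$, and suppose that $G_i$ has a Euclidean representation of dimension $d_i+1$. Let $G$ be a marked group which dominates $G_1\#\cdots\# G_n$. Then, for any meridians $x,y\in G$ and any $q\geq 2$,
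$$\mr\big(\Or_q(G;x,y)\big)\;\geq\;1+\sum_{i=1}^n d_i-\max_i d_i .$$
\end{Theorem}

\subsection{A family of representations}\label{family}

Let $\G_i\subset\mathrm{O}(E_i)$ be the image of the given representation of $G_i$. Write $E_i=\R v\oplus U_i$, where $\mu\in\G_i$ is the reflection in $v$ and $U_i=v^\perp$ has dimension $d_i$. We use the same letters $\mu$ and $v$ for all $i$. Put
$$\G=\G_1\#\cdots\#\G_n,\qquad V=\C\otimes(\R v\oplus U_1\oplus\dots\oplus U_n).$$
Let $\langle\,,\rangle$ be the complex bilinear form on $V$ which extends the given inner products and makes the displayed sum orthogonal. Let $V_i=\C\otimes E_i\subset V$, and let $p_i\colon V\to V_i$ be the coordinate projection.

Fix vectors $a_i\in U_i$, to be chosen later. For $z\in\C$ define a symmetric bilinear form on $V$ by
$$B_z(s,t)=\langle s,t\rangle+z\sum_{i\neq k}\langle a_i,s\rangle\langle a_k,t\rangle,$$
the sum being over ordered pairs. On $V_i$ it coincides with $\langle\,,\rangle$, and so is non-degenerate there. Also $B_z(v,t)=\langle v,t\rangle$ for each $t\in V$.

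Define linear maps $\beta_i\colon V\to\C$ and $P_i\colon V\to V_i$ by
$$\beta_i(t)=\sum_{k\neq i}\langle a_k,t\rangle,\qquad P_i(t)=p_i(t)+z\,\beta_i(t)\,a_i .$$
For $s\in V_i$ we have $B_z(s,t)=\langle s,P_i(t)\rangle$. Therefore $P_i$ is the $B_z$-orthogonal projection onto $V_i$. Let $g\in\G_i$ act on $V_i$ in the given way and trivially on $\ker P_i$. Explicitly,
\begin{equation}\label{action}
\rho_z(g)t=t+(g-1)p_i(t)+z\,\beta_i(t)\,(g-1)a_i .
\end{equation}

\begin{Lemma}\label{rep}
For each $z\in\C$, equation (\ref{action}) defines a representation $\rho_z$ of $\G$ by isometries of $B_z$. The element $\mu$ acts as the reflection in $v$, and $V=\sum_{g\in\G}\im(\rho_z(g)-1)$.
\end{Lemma}
\begin{Proof}
Each $\G_i$ acts by isometries, since $V=V_i\oplus\ker P_i$ is a $B_z$-orthogonal sum. We have $\mu a_i=a_i$, so (\ref{action}) gives $\rho_z(\mu)t=t-2\langle v,t\rangle v$, independently of $i$. Hence the actions of the $\G_i$ combine to an action of $\G$. The sum of the images contains $v$, and it contains $gv-v$ for each $g\in\G_i$. By Definition \ref{euclid} it contains each $V_i$.
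\end{Proof}

\subsection{The leading coefficient}

\begin{Definition}[Tight word]
A product $g=g_1\cdots g_l$, with $g_j\in\G_{i_j}$ and $l\geq 2$, is tight if:
\begin{enumerate}
\item $i_j\neq i_{j+1}$ for $1\leq j<l$;
\item no $g_j$ belongs to $\{1,\mu\}$;
\item neither $g_1$ nor $g_l$ commutes with $\mu$.
\end{enumerate}
\end{Definition}

\begin{Lemma}\label{degree}
Let $g=g_1\cdots g_l$ be tight. The vectors $a_i$ can be chosen so that
$$f(z)=B_z\big(v,\rho_z(g)v\big)$$
is a polynomial of degree exactly $l-1$.
\end{Lemma}
\begin{Proof}
We have $f(z)=\langle v,\rho_z(g_1)\cdots\rho_z(g_{l-1})\,g_lv\rangle$, and $g_lv$ does not depend on $z$. By (\ref{action}), each $\rho_z(g_j)$ has degree at most one in $z$, and the coefficient of $z$ is the operator
$$L_j(t)=\beta_{i_j}(t)\,(g_j-1)a_{i_j}.$$
Thus $f$ has degree at most $l-1$, and the coefficient of $z^{l-1}$ is $\langle v,L_1\cdots L_{l-1}\,g_lv\rangle$.

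The image of $L_j$ lies in $V_{i_j}$. For $t\in V_{i_{j+1}}$, condition 1 gives $\beta_{i_j}(t)=\langle a_{i_{j+1}},t\rangle$. The coefficient is therefore
\begin{equation}\label{lead}
\langle g_1^{-1}v,a_{i_1}\rangle\;\prod_{j=2}^{l-1}\big\langle a_{i_j},(g_j-1)a_{i_j}\big\rangle\;\;\langle a_{i_l},g_lv\rangle .
\end{equation}
For the first factor we have used that $\langle v,a_{i_1}\rangle=0$.

Regard each factor of (\ref{lead}) as a polynomial on the real vector space $U_1\oplus\dots\oplus U_n$. An element of $\mathrm{O}(E_i)$ commutes with $\mu$ exactly when it preserves the line $\R v$. By condition 3, the first and last factors are therefore non-zero linear forms. For the other factors, note that
$$\langle a,(g_j-1)a\rangle=-\tfrac12\,|g_ja-a|^2 .$$
This vanishes for all $a\in U_{i_j}$ only if $g_j$ fixes the hyperplane $U_{i_j}$ pointwise. In that case $g_j\in\{1,\mu\}$, which condition 2 excludes. So (\ref{lead}) is a product of non-zero polynomials, and we choose $(a_1,\dots,a_n)$ outside its zero set.
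\end{Proof}

\subsection{The end of the proof of Theorem \ref{main}}

There is an epimorphism $\Or(G)\to\G$ sending meridians to meridians. It is thus enough to prove the inequality for $Q=\G/\nc{(xy)^q}$, where $x$ and $y$ are meridians of $\G$. Conjugating the relation, we can suppose that $x=\mu$ and $y=g\mu g^{-1}$.

Let $C$ be the centraliser of $\mu$ in $\G$. Replacing $g$ by $cgc'$, where $c,c'\in C$, conjugates $xy$ by $c$, and so does not change $Q$. Among all elements of $CgC$, choose $g$ to be a product $g_1\cdots g_l$ of the least possible number of elements of $\G_1\cup\dots\cup\G_n$.

\medskip\noindent{\it Case 1: $l\geq 2$.} The product is tight. Indeed, two consecutive letters from the same $\G_i$ could be combined. A letter in $\{1,\mu\}$ lies in every $\G_i$, so it could be combined with a neighbour. A first or last letter commuting with $\mu$ could be deleted.

Choose the $a_i$ as in Lemma \ref{degree}. Since $f$ is not constant, there is $z\in\C$ with $f(z)=\cos(\pi/q)$. Put $v'=\rho_z(g)v$. Then $\rho_z(x)$ and $\rho_z(y)$ are the $B_z$-reflections in $v$ and $v'$, and the Gram matrix of these vectors is
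$$\begin{pmatrix}1&\cos(\pi/q)\\ \cos(\pi/q)&1\end{pmatrix}.$$
It is invertible because $q\geq 2$. Hence $V$ is the direct sum of the plane spanned by $v,v'$ and its $B_z$-orthogonal complement. Both reflections fix the complement. On the plane they are the complexifications of two Euclidean reflections at angle $\pi/q$. Therefore $\rho_z(xy)^q=1$, and $\rho_z$ is a representation of $Q$. Lemmas \ref{rank} and \ref{rep} give
$$\mr(Q)\geq\dim V=1+\sum_i d_i .$$
Note that $B_z$ need not be non-degenerate on $V$ for this argument.

\medskip\noindent{\it Case 2: $l\leq 1$.} Here $g\in\G_i$ for some $i$. The determinant defines a retraction $\G_i\to\{1,\mu\}$. It extends to an epimorphism from $\G$ onto the sum $\G'$ of the groups $\G_k$ with $k\neq i$. Both $x$ and $y$ are sent to $\mu$, so this epimorphism factors through $Q$. Applying Lemmas \ref{rank} and \ref{rep} to $\G'$, with $z=0$, we obtain
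$$\mr(Q)\geq\mr(\G')\geq 1+\sum_{k\neq i}d_k .$$
This completes the proof. \rule{0.5em}{0.5em}

\begin{Remark}
The theorem fails for $q=1$. Take the dihedral groups
$$G_1=\langle\mu,x\mid\mu^2,x^2,(\mu x)^3\rangle,\qquad G_2=\langle\mu,y\mid\mu^2,y^2,(\mu y)^5\rangle .$$
Here $d_1=d_2=1$, but the relation $xy=1$ reduces $G_1\# G_2$ to $\Z/2$.
\end{Remark}

\begin{Remark}\label{limit}
To impose several relations in the same way, one would need a common zero of several polynomials. Lemma \ref{degree} does not provide one. This is why the argument does not bound unknotting numbers by more than two.
\end{Remark}

\section{Applications: crossing changes in dimensions three and four}

\subsection{Knots in the 3-sphere}

Suppose that two knots $K$ and $K'$ coincide outside a ball $D$, and that each meets $D$ in a rational tangle. The double branched cover of $\partial D$ is a torus $T$. The double branched covers of the two tangles are solid tori, whose meridian discs are bounded by primitive classes $s,s'\in H_1(T)=\Z^2$. We say that $K'$ is obtained from $K$ by a \emph{rational replacement of distance} $q=|s\cdot s'|$. A crossing change has distance $2$. Inserting $k$ full twists between two strands has distance $2|k|$.

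The next lemma is the usual Montesinos trick \cite{Mo}, stated for orbifold groups.

\begin{Lemma}\label{tangle}
If $K'$ is obtained from $K$ by a rational replacement of distance $q\geq 1$, there are meridians $x,y\in G(K)$ and an epimorphism $G(K')\to\Or_q(G(K);x,y)$ sending meridians to meridians.
\end{Lemma}
\begin{Proof}
The group $\Or(G(K))$ is the fundamental group of the orbifold $S^3$ with cone angle $\pi$ along $K$. The orbifold group of $\partial D$ is $\Z^2\rtimes\Z/2$. That of the tangle $K\cap D$ is its quotient $(\Z^2/\Z s)\rtimes\Z/2$. This is an infinite dihedral group, generated by meridians $x,y$ of the two strands, with $xy$ generating $\Z^2/\Z s$. The image of $s'$ in it is $(xy)^{\pm q}$.

Let $H$ be the orbifold group of the complement of the interior of $D$. By van Kampen's theorem, $\Or(G(K))=H/\nc{s}$ and $\Or(G(K'))=H/\nc{s'}$. Their common quotient $H/\nc{s,s'}$ is $\Or_q(G(K);x,y)$. A small loop around a point of $K\cap\partial D$ is a meridian of both knots.
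\end{Proof}

\begin{Theorem}[Bridge number after a crossing change]\label{classical}
Let $K_1,\dots,K_n$ be non-trivial knots in $S^3$, where $n\geq 2$. Let $K$ be their connected sum, or any knot whose group dominates the group of their connected sum. If $K'$ is obtained from $K$ by a crossing change, or by any rational replacement of distance at least two, then
$$b(K')\geq\mr(G(K'))\geq n .$$
If each $K_i$ has determinant one, then $b(K')\geq\mr(G(K'))\geq 2n-1$.
\end{Theorem}
\begin{Proof}
By Corollary \ref{exist}, Theorem \ref{main} applies with all $d_i\geq 1$. It applies with all $d_i=2$ if the determinants are one. Now use Lemma \ref{tangle}.
\end{Proof}

\begin{Example}
Let $K$ be the sum of $n$ trefoils. One crossing change removes a summand, and leaves a knot with an $n$-bridge presentation. So the first bound is attained for every $n$.
\end{Example}

\begin{Corollary}
If $K$ has unknotting number one, then $G(K)$ has no epimorphism onto the group of a composite knot which sends meridians to meridians.
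\end{Corollary}

This restricts many prime knots. Every knot group is the image of the group of a hyperbolic knot, under an epimorphism preserving meridians \cite{SW}.

\subsection{Virtual and welded knots}

The group of a virtual or welded knot is given by the Wirtinger presentation of any of its diagrams, with no relation at the virtual crossings \cite{Ka,Sa}.

\begin{Corollary}\label{welded}
Let $K$ be as in Theorem \ref{classical}. Take any virtual or welded diagram representing $K$, and change one classical crossing. The group of the resulting diagram has meridional rank at least $n$. In particular the resulting knot is non-trivial.
\end{Corollary}
\begin{Proof}
Use separate generators for the four arcs which end at the crossing. Let $x,y$ be the incoming ones, and let $x',y'$ be their respective continuations. For one choice of crossing, the relations are $x'=x$ and $y'=x^{\pm1}yx^{\mp1}$. For the other, the roles of the strands are exchanged. Modulo $[x,y]$, both pairs of relations become $x'=x$ and $y'=y$. The new group therefore maps onto $G(K)/\nc{[x,y]}$, preserving meridians. Apply equation (\ref{commute}), Corollary \ref{exist} and Theorem \ref{main}.
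\end{Proof}

\subsection{Twist spun 2-knots}

We recall some facts from \cite{JKRS}. A generic regular homotopy between smooth 2-knots is made of isotopies, finger moves and Whitney moves, a Whitney move being the inverse of a finger move. Its \emph{length} is the number of finger moves. The Casson-Whitney number $\ucw(S)$ is the least length of a regular homotopy from $S$ to the unknot. By a lemma of Casson \cite{Ca}, a finger move changes the fundamental group of the complement by adding one relation $[x,y]=1$, where $x$ and $y$ are meridians.

Let $\tau^kK$ be the $k$-twist spin of a knot $K$ \cite{Zee}, so that $\tau^0K$ is the spin of $K$. Its group is obtained from $G(K)$ by making $\mu^k$ central. Hence
\begin{equation}\label{spin}
\Or(G(\tau^kK))=\Or(G(K))\quad\textrm{if $k$ is even.}
\end{equation}

\begin{Theorem}[Scharlemann's theorem for even twist spins]\label{four}
Let $K_1,\dots,K_n$ be non-trivial knots in $S^3$, where $n\geq 2$, and let $k_1,\dots,k_n$ be even integers. Let $S_0$ be any 2-knot, and put
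$$S=S_0\,\#\,\tau^{k_1}K_1\,\#\cdots\#\,\tau^{k_n}K_n .$$
If a 2-knot $S'$ is joined to $S$ by a regular homotopy of length at most one, then $\mr(G(S'))\geq n$. In particular $\ucw(S)\geq 2$.
\end{Theorem}
\begin{Proof}
Abelianising $G(S_0)$ and using (\ref{spin}), we see that $G(S)$ dominates $G(K_1)\#\cdots\# G(K_n)$. If the length is one, the immersed sphere in the middle of the homotopy is obtained from each of $S$ and $S'$ by a finger move. So $G(S')$ maps onto $G(S)/\nc{[x,y]}$ for some meridians $x,y$, and this map preserves meridians. If the length is zero, the same holds with $x=y$. Apply equation (\ref{commute}), Corollary \ref{exist} and Theorem \ref{main}. The group of the unknot has meridional rank one.
\end{Proof}

\begin{Example}
Let $K_1$ and $K_2$ have unknotting number one. The Casson-Whitney number of a spun knot is at most the unknotting number of the knot \cite{JKRS}. Therefore
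$$\ucw\big(\tau^0(K_1\# K_2)\big)=2 .$$
This includes untwisted Whitehead doubles of non-trivial knots, whose Alexander modules vanish and whose groups have no dihedral quotients.
\end{Example}

\section{An analogue: non-integral Dehn surgery}

All 3-manifolds in this section are closed, connected and orientable. A surgery on a knot is non-integral if the new and the old meridians have intersection number $q\geq 2$ in absolute value. We use the main theorem of \cite{Zen} in place of Theorem \ref{km}.

\begin{Theorem}[Zentner]\label{zentner}
The fundamental group of an integral homology 3-sphere other than $S^3$ has an irreducible representation in $\mathrm{SL}_2(\C)$.
\end{Theorem}

\begin{Theorem}\label{surgery}
Let $Y'$ be obtained by non-integral surgery on a knot in $Y$, and let $r$ be the rank of $\pi_1(Y)$. Suppose that $\pi_1(Y')$ maps onto $\pi_1(Y_1\#\cdots\# Y_n)$, where $n\geq 2$ and no $Y_i$ is $S^3$. Then
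$$3r\geq 2n-1 .$$
If all the $Y_i$ are integral homology spheres, then $r\geq n-1$.
\end{Theorem}
\begin{Proof}
Each $\pi_1(Y_i)$ maps onto a non-trivial subgroup $A_i\subset\PSL$. If $H_1(Y_i)\neq 0$ we take $A_i$ finite cyclic. Otherwise we use Theorem \ref{zentner}, and $A_i$ is perfect.

Let $w\in A_1*\dots*A_n$ be the image of the core of the surgery solid torus. In that solid torus, the old meridian is homotopic to the $q$-th power of the core, suitably oriented. Hence
$$Q=(A_1*\dots*A_n)/\nc{w^q}$$
is a quotient of $\pi_1(Y)$, and is generated by $r$ elements.

Suppose that $w$ is conjugate into a factor. Then $Q$ maps onto the free product of the other $n-1$ factors. Grushko's theorem gives $r\geq n-1$, which implies both assertions.

Otherwise we can suppose that $w=g_1\cdots g_l$, where $l\geq 2$, $1\neq g_j\in A_{i_j}$ and $i_j\neq i_{j+1}$, the indices $j$ being read modulo $l$. Let $X_i$ be the conjugation orbit of the inclusion $A_i\subset\PSL$. It is an irreducible variety. Its dimension is at least $2$, since non-trivial elements of $\PSL$ have one-dimensional centralisers. Its dimension is $3$ if $A_i$ is perfect, since non-trivial one-parameter subgroups have abelian centralisers. The product $X=\prod_i X_i$ parametrises distinct representations of $A_1*\dots*A_n$.

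We claim that the regular function $\tr^2(w)$ takes the value $4\cos^2(\pi/q)$ on $X$. This is the argument of \cite{FHR}. Conjugate each $A_i$ so that no $g_j$ fixes $\infty$. Then a lift $\tilde g_j\in\mathrm{SL}_2(\C)$ has lower left entry $c_j\neq 0$. Put
$$T(z)=\begin{pmatrix}1&z\\0&1\end{pmatrix},$$
choose distinct numbers $\lambda_1,\dots,\lambda_n$, and conjugate $A_i$ further by $T(\lambda_iz)$. The trace of the lift of $w$ becomes
$$\tr\prod_{j=1}^l\tilde g_j\,T\big((\lambda_{i_{j+1}}-\lambda_{i_j})z\big)=z^l\prod_{j=1}^l c_j\,(\lambda_{i_{j+1}}-\lambda_{i_j})+\textrm{lower terms}.$$
This polynomial is not constant, which proves the claim.

The level set $\tr^2(w)=4\cos^2(\pi/q)$ is therefore non-empty, and has dimension at least $\dim X-1$. At each of its points $w$ has order $q$, so it is contained in $\mathrm{Hom}(Q,\PSL)$. The latter has dimension at most $3r$. Thus $3r\geq 2n-1$ in general, and $3r\geq 3n-1$ if all the $A_i$ are perfect.
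\end{Proof}

A map of degree one is surjective on fundamental groups. Taking $Y=S^3$, we obtain:

\begin{Corollary}
A manifold obtained by non-integral surgery on a knot in $S^3$ has no map of degree one to a non-trivial connected sum.
\end{Corollary}

\end{document}
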